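\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Power partitions and coprime parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1934, Wright found a complete asymptotic expansion for $p^k(n)$, the number of partitions of $n$ into $k$-th powers. We give a short proof of this expansion, in the form stated by Gafni, and of her formula for $p^k(n+1)-p^k(n)$. The only arithmetic input is that consecutive $k$-th powers are coprime, which bounds the generating function in one step everywhere outside a small arc. No exponential sums, Dirichlet approximation or Mellin transforms are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be a fixed integer, and let $p^k(n)$ count the ways of writing $n$ as a sum of positive $k$-th powers, without regard to order. For $|z|<1$ we have
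$$\Psi_k(z):=\sum_{n=0}^\infty p^k(n)z^n=\prod_{m=1}^\infty(1-z^{m^k})^{-1}.$$
The asymptotic size of $p^k(n)$ was announced by Hardy and Ramanujan \cite{HR} in 1918, and a complete expansion was proved by Wright \cite{Wright} in 1934. Vaughan \cite{Vaughan}, for $k=2$, and Gafni \cite{Gafni}, for all $k$, gave new proofs by the Hardy-Littlewood method.

In 2019, Tenenbaum, Wu and Li \cite{TWL} shortened the argument by using the saddle-point method. Away from $z=1$ they still need Weyl's inequality and a bound for complete exponential sums. Debruyne and Tenenbaum \cite{DT}, who treat much more general sets of parts, replace these by Dirichlet's approximation theorem and separate arguments on four ranges of the circle. O'Sullivan \cite{OS} combines their estimate with an explicit evaluation of the main term. Near $z=1$, all three papers use a Mellin transform, together with the continuation and growth of $\zeta(s)$. Recently Fern\'andez and Maci\'a \cite{FM} gave a probabilistic proof of the leading term, quoting the estimate of \cite{TWL} away from $z=1$.

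In this paper we prove the full expansion without any of these tools. The statement is Theorem 1 of \cite{Gafni}. Put
$$A:=\frac1{k^2}\,\zeta\Big(\frac{k+1}k\Big)\Gamma\Big(\frac1k\Big).$$

\begin{theorem}\label{main theorem}
For large $n$, let $X$ and $Y$ be positive numbers with
\begin{equation}\label{XY}
n=X\Big(AX^{1/k}-\frac12\Big)-\frac12\zeta(-k),\qquad Y=\frac{k+1}{2k}AX^{1/k}-\frac14,
\end{equation}
and write
$$M:=\frac{\exp\big((k+1)AX^{1/k}-\frac12\big)}{(2\pi)^{(k+2)/2}X^{3/2}Y^{1/2}}.$$
There are real numbers $c_1,c_2,\ldots$, depending only on $k$, such that for every fixed $J\in\mathbb N$,
\begin{equation}\label{main result}
p^k(n)=M\Big(\pi^{1/2}+\sum_{j=1}^Jc_jY^{-j}+O(Y^{-J-1})\Big).
\end{equation}
\end{theorem}

From (\ref{XY}) we see that $X\sim(n/A)^{k/(k+1)}$ and $Y\asymp X^{1/k}$ as $n\to\infty$. The proof gives a closed formula for every $c_j$, which is recorded in Section \ref{coefficients}. With one extra factor in the integrand, it also gives Theorem 2 of \cite{Gafni}.

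\begin{theorem}\label{difference theorem}
In the same notation, there are real numbers $d_1,\ldots,d_{k-1}$, depending only on $k$, such that
$$p^k(n+1)-p^k(n)=\frac MX\Big(\pi^{1/2}+\sum_{j=1}^{k-1}d_jY^{-j}+O(Y^{-k})\Big).$$
\end{theorem}

Dividing one formula by the other recovers Gafni's corollary.

\begin{corollary}
As $n\to\infty$, we have $p^k(n+1)-p^k(n)\sim p^k(n)/X$.
\end{corollary}

We now fix some notation. Logarithms and powers take their principal values. Implied constants may depend on $k$ and on the order of the expansion or derivative in question. We write
$$e(\alpha):=e^{2\pi i\alpha},\qquad \rho:=e^{-1/X},\qquad \Phi_k(z):=-\sum_{m=1}^\infty\log(1-z^{m^k}),$$
so that $\Psi_k=\exp\Phi_k$.

The main simplification is the following lemma, which takes the place of all the major and minor arc estimates away from $z=1$.

\begin{lemma}\label{coprime lemma}
Let $X\ge1$ and $N=\lfloor\frac12X^{1/(2k)}\rfloor$. If $\frac1{2\pi X}\le|\Theta|\le\frac12$, then
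$$|\Psi_k(\rho e(\Theta))|\le(1+\pi^{-2})^{-N/2}\,\Psi_k(\rho).$$
\end{lemma}

\begin{proof}
Since $|1-\rho^qe(q\Theta)|^2=(1-\rho^q)^2+4\rho^q\sin^2(\pi q\Theta)$, we have
\begin{equation}\label{product}
\frac{\Psi_k(\rho)^2}{|\Psi_k(\rho e(\Theta))|^2}=\prod_{q=1^k,2^k,\ldots}\left(1+\frac{\sin^2(\pi q\Theta)}{\sinh^2(q/(2X))}\right).
\end{equation}
Every factor is at least $1$. Call $q$ \emph{good} if $|\Theta-a/q|\ge1/(2\pi X)$ for all $a\in\mathbb Z$. If $q\le X$ is good, then $q\Theta$ is at distance at least $q/(2\pi X)$ from $\mathbb Z$, so $|\sin(\pi q\Theta)|\ge q/(\pi X)$. As $\sinh(q/(2X))\le q/X$, the factor belonging to $q$ is at least $1+\pi^{-2}$.

If $(q,q')=1$ and $qq'\le X$, then at least one of $q,q'$ is good. Otherwise there are fractions $a/q$ and $a'/q'$, each at distance less than $1/(2\pi X)$ from $\Theta$. Then $|aq'-a'q|<qq'/(\pi X)<1$, so $aq'=a'q$. By coprimality $a/q$ is an integer, contrary to the hypothesis on $\Theta$.

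Applying this to the $N$ disjoint pairs $(2j-1)^k,(2j)^k$ with $1\le j\le N$, we find that the product (\ref{product}) is at least $(1+\pi^{-2})^N$.
\end{proof}

The identity (\ref{product}) is also the starting point of \cite[Lemma 2.3]{TWL} and \cite[Lemma 3.1]{DT}; the pairing is what we add to it. It is a quantitative form of the classical observation that $1-z^q$ and $1-z^{q'}$ have no common zero except $z=1$ when $(q,q')=1$. Observations of that kind were used for partitions by Bateman and Erd\H os \cite{BE}. The saving in Lemma \ref{coprime lemma} is weaker than the factor $\exp(-cX^{1/k})$ obtained in \cite{TWL}, but it beats every power of $X$, and nothing more is required.

\section{Auxiliary Lemmas}

Two facts from calculus will handle the remaining arc $|\Theta|\le1/(2\pi X)$. Lemma \ref{near origin lemma} evaluates the generating function there, and Lemma \ref{laplace lemma} evaluates the resulting integral. From now on we write
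$$u:=2\pi X\Theta,\qquad w:=1-iu,\qquad\text{so that}\quad\rho e(\Theta)=e^{-w/X}.$$

We use the Euler-Maclaurin formula in the following form (see \cite[Appendix B]{MV}, and \cite{Zagier} for this way of applying it). Suppose that $g$ is smooth on $[0,\infty)$, and that $g$ and each of its derivatives is $O((1+x)^{-2})$. Then for $\delta>0$ and $R\in\mathbb N$,
\begin{equation}\label{EM}
\begin{split}
\sum_{m=1}^\infty g(m\delta)={}&\frac1\delta\int_0^\infty g(x)\,dx-\frac{g(0)}2-\sum_{r=1}^R\frac{B_{2r}}{(2r)!}\,g^{(2r-1)}(0)\,\delta^{2r-1}\\
&+O_R\Big(\delta^{2R-1}\int_0^\infty|g^{(2R)}(x)|\,dx\Big),
\end{split}
\end{equation}
where the $B_j$ are the Bernoulli numbers. The number $\zeta(-k)$ in (\ref{XY}) enters only through its value $-B_{k+1}/(k+1)$, which is $0$ for even $k$. We also use Euler's integral
\begin{equation}\label{gamma}
\int_0^\infty t^{s-1}e^{-\lambda t}\,dt=\Gamma(s)\lambda^{-s}\qquad(s>0,\ \Re\lambda>0).
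\end{equation}

The next estimate is proved by Mellin transforms in \cite[Lemma 2]{Gafni} and \cite[Proposition 2.2]{OS}. For $w=1$ and with error $o(1)$, it is proved by Euler-Maclaurin summation in \cite{FM}. We reach all orders at once by first removing the logarithmic singularity of the summand.

\begin{lemma}\label{near origin lemma}
Let $L\in\mathbb N$. Uniformly for $X\ge1$ and $-1\le u\le1$,
$$\Phi_k(e^{-w/X})=kAX^{1/k}w^{-1/k}+\frac12\log\frac{w}{(2\pi)^kX}+\frac{\zeta(-k)w}{2X}+O(X^{-L}).$$
\end{lemma}

\begin{proof}
Let $\delta=X^{-1/k}$ and
$$g(x)=-\log(1-e^{-wx^k})-\frac k2\log(1+x^{-2}).$$
Euler's product $\prod_{m\ge1}(1+t^2/m^2)=\sinh(\pi t)/(\pi t)$, with $t=1/\delta$, gives
\begin{equation}\label{subtract}
\Phi_k(e^{-w/X})=\sum_{m=1}^\infty g(m\delta)+\frac{k\pi}{2\delta}+\frac k2\log\frac\delta{2\pi}+O(e^{-2\pi/\delta}).
\end{equation}
Since $1-e^{-y}=2e^{-y/2}\sinh(y/2)$, for small $x>0$ we have
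\begin{equation}\label{near zero}
g(x)=-\log w+\frac{wx^k}2-\log\frac{\sinh(wx^k/2)}{wx^k/2}-\frac k2\log(1+x^2).
\end{equation}
Hence $g$ extends to a smooth function of $(x,u)\in[0,\infty)\times[-1,1]$. For $x\ge1$, the first term in the definition of $g$ decays exponentially with all its derivatives, because $\Re w=1$, and the second term and its derivatives are $O(x^{-2})$. So $g^{(j)}(x)\ll(1+x)^{-2}$ for each $j\ge0$, uniformly in $u$. We may therefore apply (\ref{EM}), and if $2R-1\ge kL$ its error term is $O(X^{-L})$.

The last two terms of (\ref{near zero}) are even functions of $x$ that vanish at $0$. Thus $g(0)=-\log w$, and all derivatives of odd order vanish at $0$, except that $g^{(k)}(0)=k!\,w/2$ when $k$ is odd. Also, by (\ref{gamma}) and the formula $\int_0^\infty\log(1+x^{-2})\,dx=\pi$,
$$\int_0^\infty g(x)\,dx=\sum_{j=1}^\infty\frac1j\int_0^\infty e^{-jwx^k}\,dx-\frac{k\pi}2=kAw^{-1/k}-\frac{k\pi}2,$$
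the interchange being justified by absolute convergence. So (\ref{EM}) reads
$$\sum_{m=1}^\infty g(m\delta)=\frac{kAw^{-1/k}}\delta-\frac{k\pi}{2\delta}+\frac12\log w+\frac12\zeta(-k)w\delta^k+O(X^{-L}).$$
Inserting this in (\ref{subtract}) proves the lemma.
\end{proof}

The second fact is Laplace's method, with Perron's formula for the coefficients \cite{Perron}. It is classical, and we include a proof for completeness. We write $[u^r]F(u)$ for $F^{(r)}(0)/r!$.

\begin{lemma}\label{laplace lemma}
Let $b$ and $h$ be fixed smooth complex-valued functions on $[-1,1]$, with $\Re h>0$. Then for $J\in\mathbb N$ and $Y\ge1$,
$$Y^{1/2}\int_{-1}^1b(u)e^{-Yu^2h(u)}\,du=\sum_{j=0}^J\gamma_jY^{-j}+O(Y^{-J-1}),$$
where $\gamma_j=\Gamma(j+\frac12)\,[u^{2j}]\,b(u)h(u)^{-j-1/2}$.
\end{lemma}

\begin{proof}
Put $K(u,v)=b(u)e^{-v^2h(u)}$ and $2\eta=\min\Re h>0$. For each $r\ge0$,
\begin{equation}\label{K bound}
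\partial_u^rK(u,v)\ll(1+v^{2r})e^{-2\eta v^2}\ll e^{-\eta v^2}\qquad(|u|\le1,\ v\in\mathbb R).
\end{equation}
The expression to be estimated is the integral of $K(vY^{-1/2},v)$ over $|v|\le Y^{1/2}$. By Taylor's theorem in the first variable,
$$K(vY^{-1/2},v)=\sum_{r=0}^{2J+1}Y^{-r/2}v^r\,[u^r]K(u,v)+O\big(Y^{-J-1}v^{2J+2}e^{-\eta v^2}\big).$$
The remainder integrates to $O(Y^{-J-1})$. The terms with $r$ odd are odd in $v$, and integrate to $0$. In the terms with $r=2j$, the bound (\ref{K bound}) allows us to extend the integral to $\mathbb R$ with error $O(e^{-\eta Y/2})$, and then to take $[u^{2j}]$ outside it. The coefficient of $Y^{-j}$ is therefore
$$[u^{2j}]\;b(u)\int_{-\infty}^\infty v^{2j}e^{-v^2h(u)}\,dv,$$
which equals $\gamma_j$ by (\ref{gamma}).
\end{proof}

\section{Proof of Theorem \ref{main theorem}}

Cauchy's formula on the circle $|z|=\rho$ gives
\begin{equation}\label{cauchy}
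p^k(n)=\int_{-\pi X}^{\pi X}F(u)\,du,\qquad F(u):=\frac{\Psi_k(e^{-w/X})\,e^{nw/X}}{2\pi X}.
\end{equation}
Let $L=J+1$. For $|u|\le1$, Lemma \ref{near origin lemma} and the first equation in (\ref{XY}) show that
$$F(u)=\frac{w^{1/2}\exp\big(AX^{1/k}(w+kw^{-1/k})-w/2\big)}{(2\pi)^{(k+2)/2}X^{3/2}}\big(1+O(X^{-L})\big).$$
Define functions $h$ and $b$, which do not depend on $n$, by
\begin{equation}\label{h and b}
u^2h(u)=\frac{2k}{k+1}\big(k+1-w-kw^{-1/k}\big),\qquad b(u)=w^{1/2}\exp\Big(\frac{iu}2-\frac{u^2h(u)}4\Big).
\end{equation}
The second equation in (\ref{XY}) says that $AX^{1/k}=\frac{2k}{k+1}(Y+\frac14)$. Hence
$$AX^{1/k}(w+kw^{-1/k})=(k+1)AX^{1/k}-\Big(Y+\frac14\Big)u^2h(u),$$
and so
\begin{equation}\label{inner}
F(u)=MY^{1/2}\,b(u)e^{-Yu^2h(u)}\big(1+O(X^{-L})\big)\qquad(|u|\le1).
\end{equation}
By the binomial series, the expression defining $u^2h(u)$ is analytic at $0$ and equals $u^2+O(|u|^3)$. Thus $h$ and $b$ are smooth on $[-1,1]$, with $h(0)=b(0)=1$. For $u\ne0$ we have $|w|>1$, so
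$$u^2\,\Re h(u)=\frac{2k^2}{k+1}\big(1-\Re(w^{-1/k})\big)>0.$$
Therefore $\Re h$ has a positive minimum on $[-1,1]$. In particular, the error term in (\ref{inner}) contributes $O(MX^{-L})$ to (\ref{cauchy}).

On the rest of the circle we use Lemma \ref{coprime lemma}. Since $|e^{nw/X}|$ is independent of $u$, and $F(0)\ll MY^{1/2}$ by (\ref{inner}), we obtain
\begin{equation}\label{outer}
\int_{1\le|u|\le\pi X}|F(u)|\,du\le2\pi X(1+\pi^{-2})^{-N/2}F(0)\ll MX^{-L}.
\end{equation}
Altogether,
$$p^k(n)=M\Big(Y^{1/2}\int_{-1}^1b(u)e^{-Yu^2h(u)}\,du+O(X^{-L})\Big).$$
As $X^{-L}\ll Y^{-J-1}$, Lemma \ref{laplace lemma} now gives (\ref{main result}), with leading term $\gamma_0=\pi^{1/2}$ and with $c_j=\gamma_j$. Replacing $u$ by $-u$ conjugates both $b$ and $h$, so the Taylor coefficients of even order of $bh^{-j-1/2}$ are real. Hence the $c_j$ are real, and Theorem \ref{main theorem} is proved.

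\section{Proof of Theorem \ref{difference theorem}}

Applying Cauchy's formula to $p^k(n+1)$ on the same circle, we get
$$X\big(p^k(n+1)-p^k(n)\big)=\int_{-\pi X}^{\pi X}X(e^{w/X}-1)F(u)\,du.$$
The factor $X(e^{w/X}-1)$ is $O(X)$ throughout, and is $w+O(X^{-1})$ for $|u|\le1$. So (\ref{inner}) and (\ref{outer}), with $L=2$, show that the right-hand side is
$$M\Big(Y^{1/2}\int_{-1}^1(1-iu)b(u)e^{-Yu^2h(u)}\,du+O(X^{-1})\Big).$$
Since $X^{-1}\asymp Y^{-k}$, the theorem follows from Lemma \ref{laplace lemma} with $J=k-1$ and with $(1-iu)b(u)$ in place of $b(u)$. The coefficients are real by the same symmetry as before.

\section{Computing the Coefficients}\label{coefficients}

With $h$ and $b$ as in (\ref{h and b}), we have shown that
$$c_j=\Gamma\Big(j+\frac12\Big)[u^{2j}]\,\frac{b(u)}{h(u)^{j+1/2}},\qquad d_j=\Gamma\Big(j+\frac12\Big)[u^{2j}]\,\frac{(1-iu)b(u)}{h(u)^{j+1/2}}.$$
Wright has a formula of the same shape for the expansion in powers of $(n+\frac12\zeta(-k))^{-1/(k+1)}$; see \cite[Theorem 1.2]{OS}.

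For example, $b(u)=1+O(|u|^3)$ and
\begin{align*}
h(u)&=1+\frac{2k+1}{3k}\,iu-\frac{(2k+1)(3k+1)}{12k^2}\,u^2+O(|u|^3),\\
h(u)^{-3/2}&=1-\frac{2k+1}{2k}\,iu-\frac{(2k+1)(k+2)}{24k^2}\,u^2+O(|u|^3).
\end{align*}
It follows that
$$c_1=-\frac{(2k+1)(k+2)}{48k^2}\sqrt\pi,\qquad d_1=c_1-\frac{2k+1}{4k}\sqrt\pi.$$
This value of $c_1$ agrees with the one found in \cite[Section 5]{Gafni}.

\end{document}
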